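\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title[Canonical classes of prescribed divisibility]{A short construction of symplectic 4-manifolds with canonical classes of prescribed divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of Hamilton's theorems on simply-connected 4-manifolds whose symplectic canonical classes have prescribed divisibilities. The inequivalent structures all come from knot surgery on linear tori in the neck of a single fibre sum. In particular, the Euler characteristic does not have to grow with the number of divisibilities.
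\end{abstract}

\maketitle

\tableofcontents

The divisibility of the canonical class is an elementary invariant of a symplectic structure on a simply-connected 4-manifold. In \cite{H} Hamilton asked which divisibilities occur for given Euler characteristic and signature, and which can occur together on one smooth manifold. His main theorem on the second question \cite[Theorem 38]{H} starts from divisors $d=d_0,d_1,\dotsc,d_N$ of an integer $d$ and a set $Q$ of greatest common divisors formed from them. It produces a homotopy elliptic surface with $\chi_h=n$ that realizes every element of $Q$, provided that $n\geq 2N+1$ for odd $d$, and that $n\geq 3N+1$ is even for even $d$. We prove this for all $n\geq 2$, with $n$ even if $d$ is even. The same argument gives his geography theorems \cite[Theorems 15, 19, 22]{H} and the versions of the main theorem with $c_1^2>0$ \cite[Theorems 41, 44]{H}. The independent construction of complex surfaces by branched coverings in \cite{H} is not discussed here.

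The proof in \cite{H} spends on each $d_i$ a triple of Lagrangian tori with a nucleus and dual spheres, an elliptic summand and two knot surgeries. It relies on general formulas from \cite{Hthesis} for the cohomology and the canonical class of a fibre sum. We use instead one neck $T^3\times[0,1]$ and place in it tori in the classes $R+idR'$, $i=0,1,2,\dotsc$, which are all congruent modulo $d$. Small perturbations of the symplectic form reverse their symplectic orientations one at a time. After knot surgery, each reversal moves the canonical class modulo $d$ by a multiple of $R$ that we are free to choose, so the class runs through the required divisibilities. No nuclei, vanishing cycles or logarithmic transformations are needed, and neither is a formula for the canonical class of a fibre sum.

The tools are the symplectic sum \cite{Go, McW} and the knot surgery of Fintushel and Stern \cite{FSknot, FSfam}. The idea of perturbing a Lagrangian torus in two opposite directions goes back to McMullen and Taubes \cite{McT}. Smith \cite{Smi} made it explicit and combined it with linear relations between tori to change the divisibility, and it is also the basis of \cite{H}. Closest to our configuration is the work of Vidussi \cite{V}, whose homotopy $K3$ surfaces with many symplectic structures come from graph links with many distinguished directions in a lattice of rank two. There the structures are told apart by Seiberg-Witten theory. What we add is the choice of slopes and genera in Proposition \ref{prop main}, and the observation that it suffices to know the canonical class modulo $d$ outside the neck.

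Section \ref{sect general} fixes notation. Sections \ref{sect knot} and \ref{sect sum} prove the properties of knot surgery and fibre sums that we use, and Section \ref{sect main} contains the construction. It is applied to homotopy elliptic surfaces in Section \ref{sect zero} and to manifolds with $c_1^2>0$ in Section \ref{sect pos}.

\section{Conventions and standard facts}\label{sect general}

Manifolds are smooth and oriented, and symplectic forms induce the given orientation. On a closed 4-manifold we identify $H^2$ with $H_2$, and a surface with its class. The canonical class $K=-c_1$ of a symplectic form $\omega$ reduces to $w_2$ modulo $2$ and satisfies $K^2=c_1^2=2e+3\sigma$. It is constant under deformations and changes sign if $\omega$ is replaced by $-\omega$. We write $\chi_h=\frac14(e+\sigma)$.

The {\em divisibility} of a non-zero class is the largest integer dividing it. The divisibility of a symplectic form is that of its canonical class. Forms of different divisibilities are inequivalent under deformations and diffeomorphisms.

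\begin{defn} For an integer $d\geq 1$ let $\D(d)$ be the set of positive divisors $q$ of $d$ with $\gcd(q,4)=\gcd(d,4)$.
\end{defn}

\begin{rem}\label{rem Q} The set $Q$ of \cite[Definition 37]{H} is obtained as follows. Take divisors $d=d_0,\dotsc,d_N$ of $d$, all even if $d$ is even. If $4\mid d$, double those $d_i$ that are not divisible by $4$. Then $Q$ consists of the greatest common divisors of the non-empty subsets of this list. Every entry of the list lies in $\D(d)$, and $\D(d)$ is closed under taking greatest common divisors. Hence $Q\subset\D(d)$.
\end{rem}

Let $\omega_D$ be the standard area form on the unit disk $D^2$. We use the symplectic neighbourhood theorem \cite{MS}, combined with the uniqueness of tubular neighbourhoods, in the following form. If $\Sigma\times D^2$ is a tubular neighbourhood of a closed surface $\Sigma$ on which $\omega$ is positive, then after pulling back $\omega$ by an isotopy supported near $\Sigma\times D^2$ we have
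\begin{equation}\label{eq standard}
\omega=\omega_\Sigma+\delta\omega_D\quad\text{on }\Sigma\times D^2
\end{equation}
for an area form $\omega_\Sigma$ and some $\delta>0$.

For $r\geq 1$ the elliptic surface $E(r)$ is a simply-connected K\"ahler surface with $e=12r$, $\sigma=-8r$ and $K=(r-2)F$, where $F$ is a regular fibre \cite[Chapter 3]{GS}. It has a section, which is a sphere meeting $F$ once. Therefore $F$ is indivisible and $E(r)\setminus F$ is simply-connected.

\section{Knot surgery along a surface}\label{sect knot}

We describe knot surgery along tori \cite{FSknot} and along surfaces of higher genus \cite{FSfam} in a form that allows all calculations to be done in the original manifold.

For $h\geq 0$ let $Z$ be the exterior of a fibred knot of genus $h$, for instance the $(2,2h+1)$-torus knot. It is a bundle over $S^1$ whose fibre $\Phi$ has genus $h$ and one boundary circle. The monodromy is the identity on a collar of $\partial\Phi$, which we identify with a collar of $\partial D^2$. Then $\partial Z=S^1\times\partial D^2$, and $S^1\times\{1\}$ is a meridian of the knot. The meridian normally generates $\pi_1(Z)$, and evaluation on $\Phi$ is an isomorphism $H^2(Z,\partial Z)\cong\Z$. By Moser's theorem we can assume that the monodromy preserves an area form on $\Phi$ equal to $\omega_D$ near the boundary. This gives a closed 2-form $\tau$ on $Z$ that is positive on the fibres. We also extend the projection to $D^2$, defined near $\partial Z$, to a smooth map $u\colon Z\to D^2$.

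Let $\Sigma\times D^2$ be embedded in the interior of a connected 4-manifold $X$, preserving orientation, where $\Sigma$ is a closed connected surface of genus $g\geq 1$. Choose a map $f\colon\Sigma\to S^1$ that is surjective on $\pi_1$. Let $\rho\colon C\to\Sigma$ be the pull-back of the bundle $Z$ under $f$, and $\bar f\colon C\to Z$ the induced map. Near their boundaries $C$ and $\Sigma\times D^2$ agree. {\em Surgery of genus $h$} along $\Sigma$ yields
\begin{equation*}
X'=\bigl(X\setminus\mathrm{int}(\Sigma\times D^2)\bigr)\cup C.
\end{equation*}
The map $(\rho,u\circ\bar f)\colon C\to\Sigma\times D^2$ extends by the identity to a map $\pi\colon X'\to X$ of degree one.

\begin{lem}\label{lem pi1} If every loop in the push-off $\Sigma\times\{1\}$ is null-homotopic in $X\setminus\mathrm{int}(\Sigma\times D^2)$, then $\pi_1(X')\cong\pi_1(X)$. Here $X$ may have boundary.
\end{lem}
\begin{proof} The quotient of $\pi_1(C)$ by the image of $\pi_1(\Phi)$ is $\pi_1(\Sigma\times D^2)$. By van Kampen's theorem it therefore suffices to show that $\pi_1(\Phi)$ dies in $X'$. Let $\gamma$ be a loop in $\Sigma$ on which $f$ has degree one. The pull-back of $C$ to $\gamma$ is $Z$. This gives a map $Z\to X'$ that takes $\Phi$ to a fibre of $C$ and the meridian to the null-homotopic loop $\gamma\times\{1\}$. Hence all of $\pi_1(Z)$ dies.
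\end{proof}

\begin{lem}\label{lem K} Let $X$ be closed.
\begin{enumerate}
\item The map $\pi^*$ preserves intersection numbers and divisibilities.
\item Let $\omega$ be a symplectic form on $X$ for which $\Sigma$ is symplectic. Then $X'$ has a symplectic form, equal to $\omega$ outside a small neighbourhood of $C$, with
\begin{equation*}
K_{X'}=\pi^*(K_X\pm 2h\Sigma),
\end{equation*}
where the sign is that of $\int_\Sigma\omega$. Moreover $\sigma(X')=\sigma(X)$.
\end{enumerate}
\end{lem}
Note that the smooth manifold $X'$ does not depend on $\omega$.
\begin{proof} Part (1) holds because $\pi$ has degree one, so that $\pi_*\pi^*$ is the identity.

For (2), replacing $\omega$ by $-\omega$ reduces the negative sign to the positive one. We may then assume \eqref{eq standard} and extend $\omega$ over $C$ by
\begin{equation}\label{eq form C}
\rho^*\omega_\Sigma+\delta\bar f^*\tau.
\end{equation}
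This form is closed, and its square $2\delta\,\rho^*\omega_\Sigma\wedge\bar f^*\tau$ is positive.

The vertical bundle $V$ of $C$ is symplectic, with complement isomorphic to $\rho^*T\Sigma$. Thus $\det TX'$ and $\pi^*\det TX$ differ by the line bundle that is $V$ over $C$ and trivial elsewhere, glued by the constant trivialization of $TD^2$ along $\partial C$. The bundle $V$ and this trivialization are pulled back from $Z$. There the relative Euler class takes the value $e(\Phi)-e(D^2)=-2h$ on $\Phi$. It is therefore $-2h\,u^*\mu$, where $\mu$ is the positive generator of $H^2(D^2,\partial D^2)$. Since $\mu$ pulls back to the Thom class of $\Sigma$ on $\Sigma\times D^2$, we obtain $c_1(X')=\pi^*(c_1(X)-2h\Sigma)$.

Finally, $e$ increases by $4h(g-1)$. By the adjunction formula $K_X\cdot\Sigma=2g-2$, the number $K^2=2e+3\sigma$ increases by $8h(g-1)$. Hence $\sigma$ is unchanged.
\end{proof}

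In particular, surgery along a torus changes neither $e$ nor $\sigma$. After several surgeries we write $\pi$ for the composite map.

\section{The fibre sum with an elliptic surface}\label{sect sum}

Let $Y$ be a closed symplectic 4-manifold containing a symplectic torus $P$ with $P^2=0$. Rescale the form on $E(r)$ so that $F$ and $P$ have the same area. For any trivializations of their normal bundles, the symplectic sum \cite{Go, McW} is a symplectic manifold
\begin{equation*}
X=E(r)\#_{F=P}Y=X_-\cup U\cup X_+
\end{equation*}
with $c_1^2(X)=c_1^2(Y)$ and $\sigma(X)=\sigma(Y)-8r$. Here $X_-\subset E(r)$ and $X_+\subset Y$ are the complements of tubular neighbourhoods of the tori, with their given forms. The {\em neck} $U=T^3\times[0,1]$ meets $X_-$ at the level $s=0$. In coordinates $(x,y,\theta)\in\R^3/\Z^3$ and $s\in[0,1]$ its form is
\begin{equation*}
\omega=c\,dx\wedge dy+c'\,ds\wedge d\theta,\qquad c,c'>0.
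\end{equation*}
The $\theta$-circle $m$ is the meridian of both tori.

Each level of the neck contains a symplectic $(x,y)$-torus, again denoted by $P$. For every primitive $v\in\Z^2$ it also contains a Lagrangian {\em rim torus} $R_v$, the product of $m$ with the straight circle of direction $v$ in the $(x,y)$-torus. The class of $R_v$ is linear in $v$. Every class in $H_2(U)\cong\Z^3$ has the form $\alpha P+\beta R_v$ with $v$ primitive.

\begin{lem}\label{lem sum} Suppose that $Y$ is simply-connected and that $K_Y$ is congruent modulo $d$ to a multiple of $P$.
\begin{enumerate}
\item $X$ is simply-connected.
\item There are a basis $v,v'$ of $\Z^2$, integers $\alpha,\beta$ and classes $S,S'\in H_2(X)$ such that $R=R_v$ and $R'=R_{v'}$ satisfy
\begin{gather*}
K_X\equiv\alpha P+\beta R\pmod d,\\
S\cdot R=S'\cdot R'=1,\qquad S\cdot R'=S'\cdot R=0.
\end{gather*}
\item If $d$ is even, $X$ is spin and $P$ is indivisible in $Y$, then $\alpha$ is even.
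\item If $K_Y$ is congruent modulo $2$ to neither $0$ nor $P$, then $X$ is not spin.
\end{enumerate}
\end{lem}
\begin{proof} (1) As $X_-$ is simply-connected, $\pi_1(X)$ is the quotient of $\pi_1(X_+)$ by the normal closure of $\pi_1(T^3)$. This is a quotient of $\pi_1(Y)=1$.

(2) Modulo $d$ the class $K_X$ restricts to zero on $X_-$ and $X_+$. It therefore comes from $H^2(U,\partial U;\Z_d)\cong H_2(U)\otimes\Z_d$. This gives $\alpha,\beta,v$, and we complete $v$ to a basis.

If $\gamma\in H_1(T^3)$ bounds in $X_+$, it bounds on both sides of the neck. The two chains form a class $S_\gamma\in H_2(X)$ whose intersection numbers with classes in $H_2(T^3)$ are those of $\gamma$ in $T^3$. Since $H_1(Y)=0$, the group $H_1(X_+)$ is generated by $m$. So for every $w\in\Z^2$ some $\gamma=w+lm$ with $l\in\Z$ bounds in $X_+$, and then $S_\gamma\cdot R_z=\pm\det(w,z)$ for all primitive $z$. Taking $w=\pm v'$ and $w=\pm v$ gives $S$ and $S'$.

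(3) Some surface in $Y$ has intersection number one with $P$, so $m$ bounds in $X_+$. We have $S_m\cdot P=\pm1$ and $S_m\cdot R=0$, hence $\alpha\equiv K_X\cdot S_m\equiv0$ modulo $2$.

(4) The kernel of $H^2(Y;\Z_2)\to H^2(X_+;\Z_2)$ is generated by $P$, so already $X_+$ is not spin.
\end{proof}

\section{Constructing inequivalent symplectic forms}\label{sect main}

\begin{prop}\label{prop main} Let $X=E(r)\#_{F=P}Y$, where $Y$ is simply-connected and $K_Y$ is congruent modulo $d$ to a multiple of $P$. If $d$ is odd, assume that $X$ is not spin. If $d$ is even, assume that $X$ is spin and that $P$ is indivisible in $Y$. Then there is a closed simply-connected 4-manifold $W$, with the same $e$ and $\sigma$ as $X$, that has a symplectic form of divisibility $q$ for every $q\in\D(d)$.
\end{prop}
\begin{proof} We use the notation of Lemma \ref{lem sum}.

{\em The genera.} Since $d$ is odd or $\alpha$ is even, there is an integer $a\geq0$ with $d\mid\alpha+2a$. Put $L=K_X+2aP$ and $\kappa=L\cdot S$. Then $L\equiv\beta R$ modulo $d$, and $\kappa$ is even if $d$ is even. For $q\in\D(d)$ define
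\begin{equation*}
p(q)=\begin{cases} q&\text{if $d$ is even,}\\ 2q&\text{if $d$ is odd and $\kappa$ is even,}\\ \pm q\equiv 1\bmod 4&\text{if $d$ and $\kappa$ are odd.}\end{cases}
\end{equation*}
These numbers are congruent to each other modulo $4$ and have the parity of $\kappa$. List them as $p_1<\dotsb<p_k$. Set $h_i=\frac14(p_{i+1}-p_i)$ for $0<i<k$, and choose integers $h_0,h_k\geq0$ with
\begin{equation}\label{eq start}
\kappa+2h_0-2(h_1+\dotsb+h_k)=p_1.
\end{equation}

{\em The manifold.} At distinct interior levels of the neck place a copy of $P$ and the rim tori $T_i=R_{v+idv'}$, for $i=0,\dotsc,k$. Their classes are
\begin{equation*}
T_i=R+idR'.
\end{equation*}
Choose tubular neighbourhoods of these $k+2$ tori in disjoint layers $T^3\times I$, framed so that the push-offs are translates in the direction of decreasing $s$. Let $W$ be the result of surgery of genus $a$ along $P$ and of genus $h_i$ along $T_i$.

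To compute $\pi_1(W)$, start with the simply-connected manifold $X_-$ and attach the layers in the order of increasing $s$. Before the surgery a layer is just a collar. The push-off of its torus slides into the part already built, which is simply-connected by induction. By Lemma \ref{lem pi1} the union remains simply-connected after the surgery. Attaching $X_+$ at the end gives $\pi_1(W)=1$, as in Lemma \ref{lem sum}(1).

{\em The symplectic forms.} For $j=1,\dotsc,k$ let $\eta_j$ be a closed 2-form on $X$ dual to $(j-\frac12)S-\frac1dS'$, so that
\begin{equation*}
\int_{T_i}\eta_j=j-i-\tfrac12.
\end{equation*}
Every closed form on $U$ is cohomologous to one with constant coefficients. After subtracting an exact form we can therefore assume that $\eta_j$ has constant coefficients on $U$. For small $\varepsilon>0$ the form $\omega+\varepsilon\eta_j$ is symplectic with canonical class $K_X$. It is a positive area form on $P$ and on the $T_i$ with $i<j$, and a negative area form on the $T_i$ with $i\geq j$. By Lemma \ref{lem K} the manifold $W$ has the same $e$ and $\sigma$ as $X$, and it carries a symplectic form with canonical class $\pi^*L_j$, where
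\begin{equation*}
L_j=L+2\sum_{i<j}h_iT_i-2\sum_{i\geq j}h_iT_i.
\end{equation*}

{\em The divisibilities.} All $T_i$ have intersection number one with $S$. Equation \eqref{eq start} says that $L_1\cdot S=p_1$, and $L_{j+1}-L_j=4h_jT_j$. Hence $L_j\cdot S=p_j$ for all $j$. Modulo $d$ the classes $L$ and $T_i$ are multiples of $R$. So is $L_j$, and intersecting with $S$ determines the coefficient:
\begin{equation*}
L_j\cdot S=p_j,\qquad L_j\equiv p_jR\pmod d.
\end{equation*}
Let $p_j=p(q)$. The congruence shows that $q$ divides $L_j$, and the equation shows that the divisibility of $L_j$ divides $p_j$. If $p_j=\pm q$, it is therefore $q$. If $p_j=2q$, then $X$ is not spin and $L_j\equiv K_X\not\equiv0$ modulo $2$, so it is again $q$. By Lemma \ref{lem K}(1) the same holds for $\pi^*L_j$.
\end{proof}

\section{The case $c_1^2=0$}\label{sect zero}

A {\em homotopy elliptic surface} is a smooth 4-manifold homeomorphic to a simply-connected, relatively minimal elliptic surface. By Freedman's theorem \cite{Fr}, every closed simply-connected smooth 4-manifold with $e=12n$ and $\sigma=-8n$ is one, and it has $\chi_h=n$ \cite[Section 3.3]{GS}.

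\begin{thm}[Homotopy elliptic surfaces]\label{thm zero} Let $n,d\geq1$ be integers, with $n$ even if $d$ is even. There is a homotopy elliptic surface $W$ with $\chi_h(W)=n$ that has a symplectic form of divisibility $d$. If $n\geq2$, then $W$ can be chosen to have a symplectic form of divisibility $q$ for every $q\in\D(d)$.
\end{thm}
\begin{proof} For $n=1$ do surgery of genus $\frac12(d+1)$ along a fibre of $E(1)$. By Lemmas \ref{lem pi1} and \ref{lem K} the result is simply-connected with $e=12$, $\sigma=-8$ and $K=d\,\pi^*F$.

For $n\geq2$ we apply Proposition \ref{prop main} with $r=n-1$ and $Y=E(1)$, where $K_Y=-F$. If $d$ is even, take $P=F$ and the trivializations given by the fibrations. Then $X$ is diffeomorphic to $E(n)$, which is spin since $n$ is even \cite[Section 3.1]{GS}.

If $d$ is odd, take in a neighbourhood $T^2\times D^2$ of $F$ of the form \eqref{eq standard} the braided torus
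\begin{equation*}
P=\bigl\{(2x,\,y,\,\tfrac12e^{2\pi\sqrt{-1}\,x})\bigm|(x,y)\in\R^2/\Z^2\bigr\},
\end{equation*}
cf.~\cite{FSbraid}. It is embedded and symplectic and represents $2F$. Thus $K_Y\equiv\frac12(d-1)P$ modulo $d$, and $X$ is not spin by Lemma \ref{lem sum}(4).
\end{proof}

The first statement is \cite[Theorem 15]{H}. By Remark \ref{rem Q} the second contains \cite[Theorem 38]{H}. The condition $n\geq2$ cannot be dropped, because for $b_2^+=1$ the canonical class is unique up to sign and diffeomorphisms \cite[Theorem 1]{LL}.

\begin{ex} Let $n=2$ and $d=30$, so that $X$ is the $K3$ surface and $K_X=0$. We can take $a=0$ and $(h_0,\dotsc,h_4)=(8,1,1,5,0)$. The classes $L_j$ are
\begin{equation*}
2R-1080R',\quad 6R-960R',\quad 10R-720R',\quad 30R+1080R'.
\end{equation*}
This gives a homotopy $K3$ surface with symplectic forms of divisibility $2$, $6$, $10$ and $30$.
\end{ex}

\section{The case $c_1^2>0$ with negative signature}\label{sect pos}

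Only the manifold $Y$ has to be changed. For integers $d,t\geq1$ put
\begin{equation*}
(n_0,c_0)=\begin{cases}(1,\,8td^2)&\text{if $d$ is odd,}\\ (2,\,2td^2)&\text{if $d$ is even.}\end{cases}
\end{equation*}
For even $d$ the manifold in the next lemma is the one of Fintushel and Stern \cite[Section 2]{FSfam}, and similar manifolds are used in \cite{H}. We need two more standard facts from \cite[Lemmas 1.6 and 2.3]{Go}. A Lagrangian torus with non-zero real homology class becomes symplectic after a small deformation of the form. A positive transverse intersection of two symplectic surfaces can be made orthogonal by a local isotopy of one of them through symplectic surfaces, and it can then be smoothed symplectically.

\begin{lem}\label{lem Y} There is a closed simply-connected 4-manifold $Y$ with $\sigma=-8n_0$ and $c_1^2=c_0$, and a symplectic form of divisibility $d$ on it, such that $Y$ contains a symplectic torus $P$ with $P^2=0$ and indivisible class. If $d$ is odd, then $K_Y$ is congruent modulo $2$ to neither $0$ nor $P$.
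\end{lem}
\begin{proof} We first find in $B=E(n_0)$ a symplectic surface $G$ with $G^2=0$ that meets $F$ positively and transversely, an immersed sphere $\Delta\subset B\setminus F$ that meets $G$ transversely in a single point, and a class $A$ with $A\cdot F=1$ and $A\cdot G=0$.
\begin{itemize}
\item For odd $d$, obtain $E(1)$ from the pencil spanned by a smooth cubic and a triangle meeting in nine distinct points. Let $G$ be the proper transform of a general line through one base point, $\Delta$ that of a side of the triangle missing this point, and $A$ the exceptional curve over another base point. Then $G$ is a sphere and $G\cdot F=2$. Put $a=\frac12(d+1)$ and $\ell=2t$.
\item For even $d$, let $G\subset E(2)$ be the smoothing of a section and a regular fibre different from $F$. Let $\Delta$ be a nodal fibre and $A=G$. Then $G$ is a torus and $G\cdot F=1$. Put $a=\frac12d$ and $\ell=t$.
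\end{itemize}
Make $G$ orthogonal to $F$. After a further $C^1$-small isotopy it meets a small neighbourhood $F\times D^2$ of the form \eqref{eq standard} in disks $\{x\}\times D^2$. Surgery of genus $a$ along $F$ gives a manifold $B'$ with canonical class $d\,\pi^*F$, which is simply-connected by Lemma \ref{lem pi1}. The surface $G'=\pi^{-1}(G)$ arises from $G$ by replacing these disks with copies of the fibre $\Phi$. It represents $\pi^*G$, has genus at least $2$, and is symplectic by \eqref{eq form C}. Its meridian bounds a disk in $\Delta$, so $B'\setminus G'$ is simply-connected.

Let $Y$ be the result of surgery of genus $\frac12\ell d$ along $G'$. By Lemmas \ref{lem pi1} and \ref{lem K} it is simply-connected, with $\sigma=-8n_0$ and
\begin{equation*}
K_Y=d\,\pi^*(F+\ell G).
\end{equation*}
Hence $K_Y^2=2\ell d^2(F\cdot G)=c_0$. The divisibility is exactly $d$, since $K_Y\cdot\pi^*A=d$.

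In the second surgery we can choose $f\colon G'\to S^1$ to be constant on a punctured torus $H\subset G'$, because $G'$ has genus at least $2$. Over $H$ the bundle $C$ is then a symplectic product $H\times\Phi$ of two surfaces of positive genus. Let $P=\gamma\times\gamma'$ be a product of non-separating simple closed curves in $H$ and $\Phi$. This torus is Lagrangian with $P^2=0$. It meets the product of two dual curves once, so its class is indivisible. A small deformation of the form makes $P$ symplectic.

The second surgery map takes $P$ into $\gamma\times D^2$, hence $\pi_*P=0$ and $P\cdot\pi^*A=0$. As $K_Y\cdot\pi^*A=d$, the last claim follows.
\end{proof}

\begin{thm}\label{thm pos} Let $n,d,t\geq1$ be integers, with $n$ even if $d$ is even. There is a closed simply-connected 4-manifold $W$ with
\begin{equation*}
\sigma(W)=-8n,\qquad c_1^2(W)=\begin{cases}8td^2&\text{if $d$ is odd,}\\ 2td^2&\text{if $d$ is even,}\end{cases}
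\end{equation*}
that has a symplectic form of divisibility $d$. If $d$ is odd and $n\geq2$, or if $d$ is even and $n\geq4$, then $W$ can be chosen to have a symplectic form of divisibility $q$ for every $q\in\D(d)$.
\end{thm}
\begin{proof} For $n=n_0$ take the manifold $Y$ of Lemma \ref{lem Y}. For $n>n_0$ we apply Proposition \ref{prop main} to $X=E(n-n_0)\#_{F=P}Y$, noting that $K_Y\equiv0$ modulo $d$. If $d$ is odd, $X$ is not spin by Lemma \ref{lem sum}(4).

If $d$ is even, both summands are spin, and the sum can be chosen to be spin, cf.~\cite[Proposition 1.2]{Go}. Indeed, the spin structures induced on the two neighbourhoods $T^2\times D^2$ differ by a class in $H^1(T^2;\Z_2)$. Changing the trivialization of the normal bundle of $P$ by a map $T^2\to SO(2)$ adds the mod $2$ class of this map to the difference, so we can make the difference zero.
\end{proof}

The manifold $W$ is spin exactly if $d$ is even, and $e(W)=\frac12c_1^2(W)+12n$. The first statement is therefore \cite[Theorem 19]{H} for even $d$, and for odd $d$ it is \cite[Theorem 22]{H} together with the additional case $\sigma=-8$. The case $d=2$ is due to Park and Szab\'o \cite{PS}. By Remark \ref{rem Q} the second statement contains \cite[Theorems 41 and 44]{H}, which assume $n\geq3N+2$ and $n\geq2N+2$, respectively, with $N\geq1$.

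\begin{thebibliography}{99}

\bibitem{FSknot} R.~Fintushel and R.~J.~Stern, {\em Knots, links, and 4-manifolds}, Invent. Math. {\bf 134} (1998), 363--400.

\bibitem{FSbraid} R.~Fintushel and R.~J.~Stern, {\em Symplectic surfaces in a fixed homology class}, J. Differential Geom. {\bf 52} (1999), 203--222.

\bibitem{FSfam} R.~Fintushel and R.~J.~Stern, {\em Families of simply connected 4-manifolds with the same Seiberg-Witten invariants}, Topology {\bf 43} (2004), 1449--1467; arXiv:math/0210206.

\bibitem{Fr} M.~H.~Freedman, {\em The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{Go} R.~E.~Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. {\bf 142} (1995), 527--595.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, {\em 4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{Hthesis} M.~J.~D.~Hamilton, {\em On symplectic 4-manifolds and contact 5-manifolds}, Ph.D. thesis, LMU M\"unchen, 2008.

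\bibitem{H} M.~J.~D.~Hamilton, {\em The geography of symplectic 4-manifolds with divisible canonical class}, Pacific J. Math. {\bf 244} (2010), 37--84. Statements are numbered as in arXiv:0901.2734.

\bibitem{LL} T.-J.~Li and A.-K.~Liu, {\em Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. {\bf 58} (2001), 331--370.

\bibitem{McW} J.~D.~McCarthy and J.~G.~Wolfson, {\em Symplectic normal connect sum}, Topology {\bf 33} (1994), 729--764.

\bibitem{MS} D.~McDuff and D.~Salamon, {\em Introduction to symplectic topology}, 3rd ed., Oxford University Press, 2017.

\bibitem{McT} C.~T.~McMullen and C.~H.~Taubes, {\em 4-manifolds with inequivalent symplectic forms and 3-manifolds with inequivalent fibrations}, Math. Res. Lett. {\bf 6} (1999), 681--696.

\bibitem{PS} B.~D.~Park and Z.~Szab\'o, {\em The geography problem for irreducible spin four-manifolds}, Trans. Amer. Math. Soc. {\bf 352} (2000), 3639--3650.

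\bibitem{Smi} I.~Smith, {\em On moduli spaces of symplectic forms}, Math. Res. Lett. {\bf 7} (2000), 779--788.

\bibitem{V} S.~Vidussi, {\em Homotopy $K3$'s with several symplectic structures}, Geom. Topol. {\bf 5} (2001), 267--285.

\end{thebibliography}

\end{document}
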